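\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,stmaryrd,mathrsfs,enumerate,a4wide,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathcal X}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathfrak d}
\newcommand{\nn}{|\!|\!|}
\newcommand{\dH}{\operatorname{dist}_{\mathrm H}}

\begin{document}

\title[Critical spaces for the Stefan problem]{Critical spaces for the Stefan problem\\ with Gibbs-Thomson correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the critical spaces for the two-phase Stefan problem with Gibbs-Thomson correction. For compact interfaces of arbitrary shape in $\R^d$, the problem is locally well-posed for initial temperatures of any size in $B^{(d+1)/(2q)}_{q,p}(\R^d)$, and for temperatures which are merely bounded and uniformly continuous. The only compatibility condition is the Gibbs-Thomson law itself. Below the smoothness $(d+1)/(2q)$ the problem is ill-posed. We also prove that every weak solution with continuous temperature and $C^1$-interfaces is smooth.
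\end{abstract}

\maketitle

\section{Introduction}

A main purpose of weighted maximal $L^p$-$L^q$-regularity is to solve nonlinear parabolic problems for the roughest data that scaling permits. For quasilinear equations on a fixed domain this has led to the theory of critical spaces, see \cite{PSW}. For free boundary problems of mixed order, Meyries and Veraar \cite{MV} found the traces of the relevant weighted spaces. Building on \cite{DK}, they obtained maximal $L^p$-$L^q$-regularity for the linearization of the two-phase Stefan problem with Gibbs-Thomson correction,
\begin{equation}\label{stefan}
\left\{\begin{array}{rcll}
\partial_tu-\Delta u&=&0&\text{ in }\R^d\setminus\Gamma(t),\\
\llbracket u\rrbracket&=&0&\text{ on }\Gamma(t),\\
u+H&=&0&\text{ on }\Gamma(t),\\
V+\llbracket\partial_\nu u\rrbracket&=&0&\text{ on }\Gamma(t).
\end{array}\right.
\end{equation}
Here $d\geq2$, $u$ is the temperature, and $\Gamma(t)$ is the boundary of the solid phase $E(t)$. Further, $\nu$ is the outer normal, $H=\operatorname{div}_\Gamma\nu$ is the mean curvature, $V$ is the normal velocity, and $\llbracket\cdot\rrbracket$ is the outer minus the inner trace.

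The linear theory does not tell how rough the data of the nonlinear problem may be. Since \eqref{stefan} has no scaling invariance, there is not even an obvious candidate for a critical space. In this article we find the critical spaces, prove well-posedness in them, and show that they are optimal.

We use a weak notion of solution. A set $E\subset\R^d$ is \emph{admissible} if it is nonempty, bounded, open and locally the subgraph of a $C^1$-function. We write $E_k\to E$ if the $E_k$ are images of $E$ under diffeomorphisms which tend to the identity in $C^1$. A \emph{solution} on an open interval $I$ consists of a continuous family $(E(t))_{t\in I}$ of admissible sets and a continuous function $u$ on $I\times\R^d$, bounded over compact subintervals of $I$, such that
\begin{equation}\label{weak}
\partial_t(u-\chi)=\Delta u\quad\text{in }\mathscr D'(I\times\R^d),\qquad H=-u(t)\quad\text{weakly on }\Gamma(t),\ t\in I.
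\end{equation}
Here $\chi(t)=\mathbf 1_{E(t)}$. No normal velocity is assumed to exist. A solution on $(0,T)$ has the \emph{data} $(u_0,E_0)$ if $E(t)\to E_0$ and $u(t)\to u_0$ in $\mathscr S'$ as $t\to0$. The data are \emph{compatible} if the mean curvature $H_0$ of $\Gamma_0=\partial E_0$ equals the trace of $-u_0$. A solution is \emph{smooth} if the interface is of class $C^\infty$ in space and time and $u$ is $C^\infty$ up to it from both sides. Then \eqref{stefan} holds classically.

\begin{theorem}\label{thm:main}
Let $d\geq2$, and let either $\X=BUC(\R^d)$ or
\[
\X=B^{\frac{d+1}{2q}}_{q,p}(\R^d),\qquad \max\Big\{1,\frac{d-1}2\Big\}<q<\infty,\quad 1\leq p<\infty.
\]
Let $u_0\in\X$ and an admissible set $E_0$ be compatible. Then there is a unique maximal solution with data $(u_0,E_0)$ and $u\in C([0,T_*);\X)$. It is smooth, and $t^{1/2}\|V(t)\|_\infty\to0$ as $t\to0$.

If compatible data $(u_0^k,E_0^k)$ satisfy $u_0^k\to u_0$ in $\X$ and $E_0^k\to E_0$, then their solutions exist on a common interval $[0,T]$, on which $u^k(t)\to u(t)$ in $\X$ and $E^k(t)\to E(t)$ uniformly.
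\end{theorem}

For instance, one may start from any compact $C^2$-interface and any bounded, uniformly continuous extension of $-H_0$. The theorem also covers $H^{3/4}(\R^2)$ and $H^1(\R^3)$, so that in three dimensions the space of finite dissipation is exactly critical. Since $\frac{d+1}{2q}<\frac dq$, the initial temperature may be unbounded. Temperatures with a small jump across $\Gamma_0$ are treated in Theorem \ref{thm:defect} and Remark \ref{rem:jump}.

Uniqueness in this large class rests on a regularity theorem for the free boundary, which requires no modulus of continuity for the temperature.

\begin{theorem}\label{thm:reg}
Every solution in the above sense is smooth. Two solutions on an open interval which agree at one time agree at all later times.
\end{theorem}

The exponent $\frac{d+1}{2q}$ cannot be lowered.

\begin{theorem}\label{thm:ill}
There are smooth compatible data $(\bar u,E_0)$ with $\bar u\in C_c^\infty(\R^d)$, and a function $v$ with vanishing trace on $\Gamma_0$ and
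\[
v\in B^s_{q,1}(\R^d)\qquad\text{for all }q\in(1,\infty)\text{ and }s<\tfrac{d+1}{2q},
\]
with the following property. For any $c>0$ and $\gamma\in(0,1)$ there is no solution with data $(\bar u-cv,E_0)$ whose interfaces, as $t\to0$, are uniformly $C^{1,\gamma}$ and have Hausdorff distance $O(t^\gamma)$ from $\Gamma_0$.
\end{theorem}

Thus in each supercritical space there are compatible data, arbitrarily close to smooth ones, which cannot be attained in any H\"older sense. This excludes every maximal regularity class, weighted or not, whose height functions lie in $C^\gamma([0,T];C^{1,\gamma})$ for some $\gamma>0$. We make no claim about solutions that attain the data more slowly.
\medskip

Classical solutions of \eqref{stefan} were constructed by Radkevich \cite{Ra}. Escher, Pr\"uss and Simonett \cite{EPS} proved existence, uniqueness and analyticity for graphs under a smallness condition, and Pr\"uss, Simonett and Zacher \cite{PSZ} treated general geometries and material laws. These works take $p>d+2$, a temperature of class $W^{2-2/p,p}$ in each phase, an interface of class $W^{4-3/p,p}$, and an additional compatibility condition on $\llbracket\partial_\nu u_0\rrbracket$. K\"ohne and Saal \cite{KS} lowered the range to $p\geq(d+2)/2$. For large exponents, Theorem \ref{thm:main} needs almost two derivatives less of both unknowns, and it has no condition on the flux. As in \cite{MV}, we assume equal thermal coefficients in the two phases, and the proof uses this.

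Global weak solutions are due to Luckhaus \cite{Lu}, see also \cite{AW,Ro}. They need not be unique. In the radial case, where the dynamics are well understood, smooth solutions can break down and the interface can jump \cite{GNS,Me,NS}. The temperature is discontinuous at such a jump, so its continuity cannot be omitted in Theorem \ref{thm:reg}. For rough interfaces in the quasi-stationary Stefan problem and the Muskat problem with surface tension we refer to \cite{CHN,Mu}. Those problems have an exact scaling, which differs from the one relevant here.
\medskip

Let us describe where the exponent comes from. The temperature is a heat potential of $V$, a formulation familiar from the physics literature \cite{La}. Inserting it into the Gibbs-Thomson law gives a single nonlocal equation for the displacement $h$ of the interface, with principal part
\[
\tfrac12\partial_t^{1/2}h-\Delta_{\Gamma_0}h .
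\]
In time $t$, heat travels a distance $t^{1/2}$ across the interface, while surface tension acts over a distance $t^{1/4}$ along it. The equation becomes nonlinear once $h$ is comparable to $t^{1/2}$. This happens when the temperature varies by an amount of order one in a slab of thickness $t^{1/2}$ and width $t^{1/4}$. A bump on such a slab has $B^s_{q,p}$-norm of order $t^{\frac{d+1}{4q}-\frac s2}$, which singles out $s=\frac{d+1}{2q}$.

In Section \ref{sec:lin} we prove maximal regularity in weighted H\"older spaces adapted to these slabs. This combines Schauder estimates in the manner of \cite{CGL} with scale invariant local norms in the spirit of \cite{KT}. In Section \ref{sec:ex} we solve the nonlinear equation by contraction and obtain smoothness from Angenent's parameter trick \cite{An}.

Problem \eqref{stefan} has no comparison principle. The observation behind Theorems \ref{thm:reg} and \ref{thm:ill} is that, up to lower order terms, the temperature at a point of the interface is an explicit integral of its distances to the earlier interfaces. This integral is monotone as long as the displacements in time $\tau$ are small compared to $\tau^{1/2}$. In Section \ref{sec:reg} we exploit this by doubling of variables, with ideas from \cite{IL,KNV}. Theorem \ref{thm:main} follows in Section \ref{sec:main}, where uniqueness uses a restarting argument of Brezis \cite{Br}. Theorem \ref{thm:ill} is proved by barriers in Section \ref{sec:ill}.
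\medskip

\emph{Notations.} We put $n=d-1$ and $a\wedge b=\min\{a,b\}$. The Hausdorff distance is denoted by $\dH$, and $d_t$ is the signed distance to $\Gamma(t)$, negative in $E(t)$. The heat kernel $K_t(x)=(4\pi t)^{-d/2}e^{-x\cdot x/4t}$ is also used for complex $t$ and $x$.

\section{Preliminaries}

\subsection{Interfaces}\label{sec:int}
Locally, and after a rotation, an admissible set has the form $\{x_d<f(x')\}$, and $H=-\operatorname{div}\big((1+|\nabla f|^2)^{-1/2}\nabla f\big)$ in the sense of distributions. If $H\in L^r$ with $n<r<\infty$, then $f\in W^{2,r}_{\rm loc}\subset C^{1,1-n/r}$ by elliptic regularity, see \cite[Chapters 8 and 9]{GT}. The bounds are uniform if the sets form a relatively compact family and $\|H\|_{L^r}$ is bounded. Hence on compact time intervals the interfaces of a solution are uniformly $C^{1,\gamma}$ for each $\gamma<1$. They satisfy
\begin{equation}\label{GT}
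a(\nabla f):\nabla^2f=u(t,x',f),\qquad a(\xi)=\frac1{\sqrt{1+|\xi|^2}}\Big(I-\frac{\xi\otimes\xi}{1+|\xi|^2}\Big),
\end{equation}
almost everywhere. By Bony's maximum principle \cite{Li}, \eqref{GT} also holds in the viscosity sense.

We need the following case of \cite[Theorem 3.2]{CIL}. Let $g_1,g_2$ be continuous, and let $g_1(x)-g_2(y)-|x-y|^2/(2\kappa)$ have a local maximum at $(x,y)$. Then there are symmetric matrices $A\leq B$ of norm at most $3/\kappa$ such that $((x-y)/\kappa,A)$ is a limiting superjet of $g_1$ at $x$, and $((x-y)/\kappa,B)$ is a limiting subjet of $g_2$ at $y$.

\subsection{Representations of the temperature}
\begin{lemma}\label{lem:half}
Every solution satisfies $\dH(\Gamma(t),\Gamma(s))=o(|t-s|^{1/2})$ as $|t-s|\to0$, uniformly on compact time intervals.
\end{lemma}

\begin{proof}
Fix $c>0$. Suppose that $X\in\Gamma(t)$ and that $B(X,c|t-s|^{1/2})$ does not meet $\Gamma(s)$. Let $\psi$ be a standard radial bump of mass one on this ball. Then $\int\chi(s)\psi\in\{0,1\}$ and $\int\chi(t)\psi=\frac12+o(1)$. On the other hand, \eqref{weak} and the continuity of $u$ give
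\[
\int(\chi(t)-\chi(s))\psi=\int(u(t)-u(s))\psi-\int_s^t\!\!\int(u-u(t,X))\Delta\psi=o(1).
\]
This is impossible for small $|t-s|$.
\end{proof}

Since $(\partial_t-\Delta)(u-\chi)=\Delta\chi$, for $0<\e<\sigma$ we have
\begin{equation}\label{duh}
K_\e*(u-\chi)(t-\e)=K_\sigma*(u-\chi)(t-\sigma)+\int_\e^\sigma\Delta K_\tau*\chi(t-\tau)\,d\tau .
\end{equation}
For a solution with data we may take $\sigma=t$. Put $\chi(s)=\mathbf 1_{E_0}$ for $s\leq0$. By Lemma \ref{lem:half}, $K_\e*(\chi(t)-\chi(t-\e))\to0$ as $\e\to0$. Using $K_\e=-\int_\e^\infty\Delta K_\tau\,d\tau$ we thus obtain
\begin{equation}\label{rep}
u(t)=K_t*u_0+\lim_{\e\to0}\int_\e^\infty\Delta K_\tau*\big(\chi(t-\tau)-\chi(t)\big)\,d\tau .
\end{equation}
If the velocity exists and $t^{1/2}V$ is bounded, then by partial integration \eqref{rep} is the same as
\begin{equation}\label{layer}
u(t)=K_t*u_0+\int_0^tK_{t-s}*\big(V(s)\,dS_{\Gamma(s)}\big)\,ds .
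\end{equation}

The next formula involves the function
\[
\varphi(z)=\frac{z}{4\sqrt\pi}\,e^{-z^2/4},
\]
which has the sign of $z$ and is increasing for $|z|<\sqrt2$.

\begin{lemma}\label{lem:phi}
Let $\sigma\leq1$, and let the interfaces of a solution be uniformly $C^{1,\gamma}$ on $[t-\sigma,t]$. Then for $X\in\Gamma(t)$,
\[
u(t,X)=K_\sigma*(u-\chi)(t-\sigma,X)+\frac12+\lim_{\e\to0}\int_\e^\sigma\varphi\Big(\frac{d_{t-\tau}(X)}{\sqrt\tau}\Big)\frac{d\tau}\tau+O(\sigma^{\gamma/2}).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:half}, the left-hand side of \eqref{duh} at $X$ tends to $u(t,X)-\frac12$. Let $Y\in\Gamma(t-\tau)$ be a point nearest to $X$, and let $P$ be the tangent half-space of $E(t-\tau)$ at $Y$. A one-dimensional calculation gives $\tau\Delta K_\tau*\mathbf 1_P(X)=\varphi(d_{t-\tau}(X)/\sqrt\tau)$. The set $D=E(t-\tau)\triangle P$ does not meet $B(X,|X-Y|)$. Therefore
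\[
|D\cap B(X,R)|\leq|D\cap B(Y,2R)|\leq CR^{d+\gamma},\qquad R>0.
\]
It follows that $\tau|\Delta K_\tau|*\mathbf 1_D(X)\leq C\tau^{\gamma/2}$. Now integrate against $d\tau/\tau$.
\end{proof}

\section{Maximal regularity for the linearized interface equation}\label{sec:lin}

In this and the next section we fix exponents with
\begin{equation}\label{exp}
\max\{1,n/2\}<q\leq r<\infty,\qquad r>n,\qquad\frac n{4q}<\beta<\frac12,
\end{equation}
and an admissible set $E_0$ with $H_0\in L^r(\Gamma_0)$. We write $\nu_0$ for the normal, $A_0\in L^r$ for the second fundamental form, and $\nabla$, $\nabla^2$, $\Delta_0$ for the gradient, Hessian and Laplacian on $\Gamma_0$. Functions on $\Gamma_0$ may be complex-valued.

Times range over $(0,T]$, where $T$ is small. Constants $C$ depend only on $d,q,r,\beta$. Constants $C_0$ may also depend on $\Gamma_0$ and on the vector field $N$ chosen in Section \ref{sec:ex}. The same holds for the quantities $o(1)$, which tend to zero with $T$. This dependence is only through a finite graph atlas and its $W^{2,r}$-bounds, and one $N$ serves for all sets near $E_0$. So everything is uniform over relatively compact families of sets $E_0$ with bounded $\|H_0\|_{L^r}$.

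\subsection{Norms on the interface}
With $\rho=t^{1/4}$ and $0<\delta\leq t$ we define
\begin{align*}
\|g\|_t&=\rho^{-n/q}\sup_{x\in\Gamma_0}\|g\|_{L^q(\Gamma_0\cap B(x,\rho))}+|\Gamma_0|^{-1/r}\|g\|_{L^r(\Gamma_0)},\\
\nn g\nn_{t,\delta}&=\delta^{-1/2}\|g\|_t+\delta^{-1/4}\|\nabla g\|_t+\|\nabla^2g\|_t .
\end{align*}
These are equivalent norms on $L^r(\Gamma_0)$ and $W^{2,r}(\Gamma_0)$. We have $\|g\|_t\leq C\|g\|_\infty$, and $\|g\|_t\leq C\|g\|_s$ for $s\leq t$ by a covering argument.

We also use the larger \emph{global norms}, in which the supremum is replaced by $\|g\|_{L^q(\Gamma_0)}$. They are not bounded by $C\|g\|_\infty$. But the results of this section, Lemma \ref{lem:nonlin} and Theorem \ref{thm:defect}(i) do not use that bound. They hold for the global norms with the same proofs, if suprema over balls are replaced by $\ell^q$-sums over a covering of bounded overlap.

\begin{lemma}\label{lem:emb}
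For $0<\delta\leq t\leq T$, $g\in W^{2,r}(\Gamma_0)$ and $m\in L^r(\Gamma_0)$ the following holds.
\begin{enumerate}[\rm(i)]
\item $\|g\|_\infty\leq C\delta^{1/2}(t/\delta)^{n/(4q)}\nn g\nn_{t,\delta}$ and $\|g\|_{C^1}\leq o(1)\nn g\nn_{t,t}$.
\item $\|m(|g|+|\nabla g|)\|_t\leq o(1)\|m\|_{L^r}\nn g\nn_{t,t}$.
\item If $\operatorname{Re}\mu\geq0$ and $|\mu|=\delta^{-1/2}$, then $\mu-\Delta_0:W^{2,r}\to L^r$ is invertible and $\nn g\nn_{t,\delta}\leq C\|(\mu-\Delta_0)g\|_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Apply Sobolev's inequality to $g$ and $|\nabla g|$. With exponent $q>n/2$ on balls of radius $\delta^{1/4}$ this gives the first estimate. With exponent $r>n$ on balls of radius $\rho$ it gives the second, with the factor $C_0\rho^{1-n/r}$.

(ii) The $L^r$-part follows from (i). On a ball of radius $\rho$ we use H\"older's inequality with $1/\tilde q=1/q-1/r$, and the embedding $W^{1,q}\hookrightarrow L^{\tilde q}$, which holds since $r>n$. This again gives the factor $C_0\rho^{1-n/r}$.

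(iii) Let $R\geq1$, and let $\psi$ be a cutoff for a ball of radius $R\rho$, supported in the doubled ball. In graph coordinates over the tangent plane we apply the resolvent estimate for the Euclidean Laplacian to $\psi g$, in $L^q$ and in $L^r$. The commutator with $\psi$ is bounded by $CR^{-1}(\delta^{-1/2}|g|+\delta^{-1/4}|\nabla g|)$. In $L^q$ we take the supremum over all such balls. In $L^r$ we sum over a covering of bounded overlap. In both cases the commutator is absorbed for some $R=R(d,q,r)$, and we may then return to balls of radius $\rho$. In these coordinates the metric is $I+o(1)$ and the Christoffel symbols are bounded by $C|A_0|$. By (ii), the resulting errors are $o(1)\nn g\nn_{t,\delta}$, and the estimate follows. It implies invertibility, since $\mu-\Delta_0$ is Fredholm of index zero.
\end{proof}

\subsection{Weighted H\"older spaces}
Functions of $t\in(0,T]$ are extended by zero to $t\leq0$. We set
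\begin{align*}
\|F\|_\F&=\sup\,(t/\delta)^\beta\|F(t)-F(t-\delta)\|_t,\\
\|h\|_\E&=\sup\,(t/\delta)^\beta\nn h(t)-h(t-\delta)\nn_{t,\delta},\\
[h]&=\sup\,(t/\delta)^\beta\delta^{-1/2}\|h(t)-h(t-\delta)\|_t,
\end{align*}
with suprema over $0<\delta\leq t\leq T$. The first two norms define Banach spaces $\F$ and $\E$, and $[h]\leq\|h\|_\E$. The choice $\delta=t$ shows that $\|F(t)\|_t\leq\|F\|_\F$. We write the half derivative in Marchaud's form,
\[
\tfrac12\partial_t^{1/2}h(t)=\frac1{4\sqrt\pi}\int_0^\infty z(t,\tau)\,\frac{d\tau}\tau,\qquad z(t,\tau)=\frac{h(t)-h(t-\tau)}{\sqrt\tau}.
\]
Let $\omega_0(\sigma)=\sigma^\beta\wedge\sigma^{-1/2}$ and $\omega(\sigma)=\sigma^\beta\wedge\sigma^{-1/4}$. For $\delta\leq(\tau\wedge t)/2$ we have
\begin{equation}\label{z}
\|z(t,\tau)\|_t\leq[h]\,\omega_0\Big(\frac\tau t\Big),\qquad
\|z(t,\tau)-z(t-\delta,\tau)\|_t\leq C[h]\Big(\frac\delta{\tau\wedge t}\Big)^{1/2}\omega_0\Big(\frac\tau t\Big).
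\end{equation}
The first bound is clear. For the second, note that $\sqrt\tau\,(z(t,\tau)-z(t-\delta,\tau))$ is the difference of the $\delta$-increments of $h$ at $t$ and at $t-\tau$. Both are at most $C[h]\delta^{1/2}$, and if $\tau\leq t/2$ they are at most $C[h]\delta^{1/2}(\delta/t)^\beta$.

We say that $G(t,\tau)\in L^r(\Gamma_0)$ is \emph{of type $(a,b)$} if for all $t\leq T$, $\tau>0$ and $\delta\leq(\tau\wedge t)/2$,
\[
\|G(t,\tau)\|_t\leq a\,\omega\Big(\frac\tau t\Big),\qquad
\|G(t,\tau)-G(t-\delta,\tau)\|_t\leq b\Big(\frac\delta{\tau\wedge t}\Big)^{1/2}\omega\Big(\frac\tau t\Big).
\]
The point of the next lemma is that smallness of $a$ alone makes the integral small.

\begin{lemma}\label{lem:sum}
If $G$ is of type $(a,b)$ with $0<a\leq b$, then $F=\int_0^\infty G(\cdot,\tau)\frac{d\tau}\tau$ satisfies $\|F\|_\F\leq Ca^{1-2\beta}b^{2\beta}$.
\end{lemma}

\begin{proof}
Let $L=2(b/a)^2$. We show that $\|F(t)-F(t-\delta)\|_t\leq Ca(L\delta/t)^\beta$. For $L\delta\geq t$ this follows from $\|F(s)\|_t\leq Ca$, $s\leq t$. Otherwise we use the first bound for $\tau<L\delta$ and the second for $\tau\geq L\delta$. This gives
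\[
\|F(t)-F(t-\delta)\|_t\leq Ca(L\delta/t)^\beta+CbL^{-1/2}(L\delta/t)^\beta+Cb(\delta/t)^{1/2}\leq Ca(L\delta/t)^\beta,
\]
since $\beta<\frac12$.
\end{proof}

\begin{proposition}\label{prop:lin}
The operator $\mathcal L=\frac12\partial_t^{1/2}-\Delta_0:\E\to\F$ is an isomorphism, and $\|\mathcal L^{-1}\|\leq C$.
\end{proposition}

\begin{proof}
By \eqref{z} and Lemma \ref{lem:sum} we have $\|\partial_t^{1/2}h\|_\F\leq C[h]$, so $\mathcal L$ is bounded. Let $P(\tau)$ be the inverse Laplace transform of $(\frac12\zeta^{1/2}-\Delta_0)^{-1}$, with $P(\tau)=0$ for $\tau\leq0$. We compute it along the boundary of $\{|\arg\zeta|<3\pi/4,\ |\zeta|>4/\tau\}$. For $\tau\leq t$, Lemma \ref{lem:emb}(iii) gives
\[
\|P(\tau)g\|_t+\tau\|P'(\tau)g\|_t\leq C\tau^{-1/2}\|g\|_t .
\]
Let $\|F\|_\F\leq1$ and $h=P*F$. Then
\[
h(t)-h(t-\delta)=\int_{t-\delta}^tP(\tau)F(t)\,d\tau+\int_0^t\big(P(\tau)-P(\tau-\delta)\big)\big(F(t-\tau)-F(t)\big)\,d\tau .
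\]
The first term has norm at most $C\delta t^{-1/2}$. In the second, the range $\tau<2\delta$ contributes $C\delta^{1/2}(\delta/t)^\beta$. The remaining range contributes $C\int_{2\delta}^\infty\delta\tau^{-3/2}(\tau/t)^\beta d\tau$, which has the same bound. Hence $[h]\leq C$.

Let $j(\tau)=(\pi\tau)^{-1/2}$, so that $j*j=1$ and $h=j*\partial_t^{1/2}h$. The Laplace transform shows that $\frac12P-\Delta_0(j*P)=j$. Therefore $\Delta_0(j*h)=j*(\frac12\partial_t^{1/2}h-F)$. We convolve with $j$ and differentiate. As $\Delta_0$ is closed, we obtain $h(t)\in W^{2,r}$ and $\Delta_0h=\frac12\partial_t^{1/2}h-F$. Thus $\|\Delta_0h\|_\F\leq C$, and Lemma \ref{lem:emb}(iii) with $\mu=\delta^{-1/2}$ yields $\|h\|_\E\leq C$.

Finally, if $\mathcal Lh=0$, then $\frac12h=\Delta_0(j*h)$. Convolution with $P$ gives $j*h=0$, so $h=0$.
\end{proof}

\section{Solutions for data with small defect}\label{sec:ex}

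For $u_0\in L^1(\R^d)+L^\infty(\R^d)$ we measure the failure of the Gibbs-Thomson law on the critical slabs by the \emph{defect}
\[
\dd_T=\sup_{t\leq T}\|\mathcal O(t)\|_t,\qquad\mathcal O(t,x)=\int_{\R^d}K_{2t}(x-y)\,|u_0(y)+H_0(x)|\,dy,\quad x\in\Gamma_0 .
\]

\begin{theorem}\label{thm:defect}
Assume \eqref{exp}. There are $\e_0,\e_1,C>0$, depending only on $d,q,r,\beta$, and $T_0>0$, depending also on $\Gamma_0$, such that the following holds if $T\leq T_0$ and $\dd_T\leq\e_0$.
\begin{enumerate}[\rm(i)]
\item There is a smooth solution on $(0,T)$ with data $(u_0,E_0)$ such that $t^{1/2}\|V(t)\|_\infty\leq C\dd_{T'}$ for $t<T'\leq T$.
\item Any solution with these data which satisfies
\begin{equation}\label{class}
\dH(\Gamma(t),\Gamma(t-\delta))\leq\e_1\delta^{1/2}(\delta/t)^\beta,\qquad0<\delta\leq t,
\end{equation}
for small $t$ coincides for small $t$ with the one from {\rm(i)}.
\end{enumerate}
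The time $T_0$ is uniform over relatively compact families of sets $E_0$ with bounded $\|H_0\|_{L^r}$.
\end{theorem}

Note that $t^{1/2}\|V(t)\|_\infty\leq\e_1/2$ implies \eqref{class}. We may assume that $C\e_0\leq\e_1/2$.

\begin{remark}\label{rem:jump}
Compatibility is not assumed here. Take $q=r=d$, and let $u_0$ and $H_0$ be bounded. Then the theorem applies if $|u_0(y)+H_0(x)|$ is below a dimensional constant for all $x\in\Gamma_0$ and all $y$ within a fixed distance of $x$.
\end{remark}

\subsection{The equation for the height function}
Let $\eta>0$ be small, depending only on $d,q,r,\beta$. Choose a real polynomial vector field $N$ with $|N-\nu_0|<\eta$ on $\Gamma_0$. Its flow $\Psi(x,s)$ is holomorphic in $s$ near zero. For small real $s$ it gives coordinates $(x,s)\in\Gamma_0\times\R$ near $\Gamma_0$, with Jacobian
\[
J(x,s)=(N\cdot\nu_0)(x)\exp\int_0^s\operatorname{div}N(\Psi(x,s'))\,ds'.
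\]
The boundaries of admissible sets near $E_0$ are parametrized by $X(t,x)=\Psi(x,h(t,x))$, where $h(t)$ is small in $C^1(\Gamma_0)$. We write their mean curvature as $H_0-\Delta_0h+R(h)$. By \eqref{rep}, the Gibbs-Thomson law becomes the case $\lambda=1$ of
\begin{equation}\label{eq}
\Delta_0h=R(h)+W_\lambda(h)+S_\lambda(h),
\end{equation}
where
\begin{align*}
W_\lambda(h)(t,x)&=\int_{\R^d}K_{\lambda t}(X(t,x)-y)\,(u_0(y)+H_0(x))\,dy,\\
S_\lambda(h)(t)&=\int_0^\infty G(t,\tau)\,\frac{d\tau}\tau,\qquad G(t,\tau)(x)=\int_{\Gamma_0}k(t,\tau,x,y)\,z(t,\tau)(y)\,dS(y),\\
k(t,\tau,x,y)&=-\lambda\tau^{-n/2}\int_0^1\Delta K_\lambda\Big(\frac{X(t,x)-\Psi(y,s_\theta)}{\sqrt\tau}\Big)J(y,s_\theta)\,d\theta,
\end{align*}
and $s_\theta=\theta h(t,y)+(1-\theta)h(t-\tau,y)$. If $h$ solves \eqref{eq} with parameter $1$, then $h(\lambda\,\cdot)$ solves it with parameter $\lambda$. We allow complex $h$ and $\lambda$, subject to
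\begin{equation}\label{hyp}
\|h(t)-h(s)\|_\infty\leq C\eta|t-s|^{1/2},\qquad\sup_{t\leq T}\|h(t)\|_{C^1}=o(1),\qquad|\lambda-1|<\eta .
\end{equation}
By Lemma \ref{lem:emb}(i) and $\beta>n/(4q)$, the conditions on $h$ hold whenever $\|h\|_\E\leq\eta$.

\begin{lemma}\label{lem:nonlin}
Assume \eqref{hyp}, $[h]<\infty$ and $h(t)\in W^{2,r}$. Then
\begin{gather}
\|W_\lambda(h)\|_\F\leq C\dd_T,\qquad\|S_\lambda(h)\|_\F\leq C[h],\label{WS}\\
\|R(h)(t)-R(h)(s)\|_t\leq\big(C\eta+o(1)(1+\|\nabla^2h(s)\|_{L^r})\big)\nn h(t)-h(s)\nn_{t,t},\qquad s\leq t.\label{R}
\end{gather}
If $\|h\|_\E\leq\eta$, then moreover
\begin{equation}\label{small}
\|R(h)\|_\F+\|S_\lambda(h)-\tfrac12\partial_t^{1/2}h\|_\F\leq C\eta^{2-2\beta}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} The mean curvature of $X$ is $-g^{ij}\nabla^2_{ij}X\cdot\nu$. The inverse metric $g^{ij}$ and the normal $\nu$ are holomorphic functions of $\nabla X$ near the inclusion. Further, $\nabla^2X=N(X)\nabla^2h-D_x\Psi\,\nu_0A_0$ up to terms containing only $x$, $h$ and $\nabla h$. So the mean curvature has the form
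\[
-a_2(x,h,\nabla h):\nabla^2h+a_1(x,h,\nabla h):A_0+a_0(x,h,\nabla h).
\]
The coefficients are bounded and holomorphic in $(h,\nabla h)$ near zero, and $a_2(x,0,0)=(N\cdot\nu_0)I$. Hence $R(0)=0$, and with $g=h(t)-h(s)$,
\[
|R(h)(t)-R(h)(s)|\leq C\eta|\nabla^2g|+C_0\big(1+|A_0|+|\nabla^2h(s)|\big)(|g|+|\nabla g|).
\]
Lemma \ref{lem:emb}(ii) gives \eqref{R}. If $\|h\|_\E\leq\eta$, then $\|\nabla^2h(s)\|_{L^r}\leq C_0$, and thus $\|R(h)\|_\F\leq C\eta^2$.

\emph{Step 2.} We have $|X(t,x)-X(s,x)|\leq C\eta|t-s|^{1/2}$ and $X(0,x)=x$. Gaussian bounds for $K$ and its first derivatives give $|W_\lambda(h)(t)|\leq C\mathcal O(t)$ and
\[
|W_\lambda(h)(t)-W_\lambda(h)(t-\delta)|\leq C(\delta/t)^{1/2}\mathcal O(t),\qquad\delta\leq t/2.
\]
This proves the first part of \eqref{WS}.

\emph{Step 3.} The map $x\mapsto X(t,x)-x$ has Lipschitz constant $o(1)$, and $|X(t,y)-\Psi(y,s_\theta)|\leq C\eta\sqrt\tau$. So the argument of $\Delta K_\lambda$ in $k$ lies in the complex ball of radius $C\eta(1+|\xi|)$ around $\xi=(x-y)/\sqrt\tau$. For small $\eta$, the function $\Delta K_\lambda$ and its first derivatives, including the one in $\lambda$, are bounded by $Ce^{-|\xi|^2/7}$ on this ball. Moreover $J=1+O(\eta)$, and the $\delta$-increment of $J(y,s_\theta)$ in time is at most $C_0\delta^{1/2}\leq(\delta/t)^{1/2}$. Put
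\[
g_\tau(x,y)=\tau^{-n/2}e^{-|x-y|^2/(8\tau)},\qquad k_0(\tau,x,y)=-\tau^{-n/2}\Delta K_1\big((x-y)/\sqrt\tau\big).
\]
We conclude that
\begin{equation}\label{k}
|k|\leq Cg_\tau,\qquad|k-k_0|\leq C\eta g_\tau,\qquad|k(t)-k(t-\delta)|\leq C\Big(\frac\delta{\tau\wedge t}\Big)^{1/2}g_\tau .
\end{equation}

Consider the integral operator with kernel $g_\tau$ in the norm $\|\cdot\|_t$. Its norm is at most $C$ if $\tau\leq\sqrt t$, and at most $C_0$ otherwise. In $L^r(\Gamma_0)$ and $L^q(\Gamma_0)$ this is Schur's test. For the local part we cover $\Gamma_0$ by balls of radius $\rho$. If $\sqrt\tau\leq\rho$, we use Schur's test between two balls and sum the Gaussian tails. If $\sqrt\tau>\rho$, we replace the kernel on each ball by its supremum there. For $\tau>\sqrt t$ the constant $C_0$ does no harm, because then
\begin{equation}\label{tail}
C_0\,\omega_0(\tau/t)\leq C_0t^{1/8}\omega(\tau/t)=o(1)\,\omega(\tau/t).
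\end{equation}
By \eqref{z} and \eqref{k}, $G$ is thus of type $(C[h],C[h])$. Lemma \ref{lem:sum} gives the second part of \eqref{WS}.

\emph{Step 4.} Let $\|h\|_\E\leq\eta$. We show that $G-z/(4\sqrt\pi)$ is of type $(C\eta^2,C\eta)$, so that \eqref{small} follows from Lemma \ref{lem:sum}. Only the first of the two bounds is new, and by \eqref{tail} we may assume $\tau\leq\sqrt t$. By \eqref{k}, the part $k-k_0$ of the kernel contributes $C\eta^2\omega(\tau/t)$.

The integral of $-\Delta K_1$ over a hyperplane through the origin is $-\partial_\tau(4\pi\tau)^{-1/2}|_{\tau=1}=1/(4\sqrt\pi)$. Hence $\int_{\Gamma_0}k_0\,dS(y)=1/(4\sqrt\pi)+o(1)$. In graph coordinates we write $z(y)-z(x)$ as an integral of $\nabla z$ along a segment and use Minkowski's inequality. Points $y$ outside the chart give an exponentially small error. We obtain
\[
\Big\|\int_{\Gamma_0}k_0(\tau,\cdot,y)z(y)\,dS(y)-\frac z{4\sqrt\pi}\Big\|_t\leq o(1)\|z\|_t+C_0\sqrt\tau\,\|\nabla z\|_t .
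\]
The definition of $\E$ gives $\sqrt\tau\|\nabla z\|_t\leq\eta\tau^{1/4}\omega(\tau/t)$, both for $\tau\leq t$ and for $\tau>t$. So the right-hand side is $o(1)\,\omega(\tau/t)$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:defect}}
\emph{Step 1.} We solve \eqref{eq}. By Proposition \ref{prop:lin} it is the fixed point equation for
\[
\mathcal T_\lambda(h)=-\mathcal L^{-1}\big(R(h)+W_\lambda(h)+S_\lambda(h)-\tfrac12\partial_t^{1/2}h\big).
\]
For $\|h\|_\E<\eta$ and $|\lambda-1|<\eta$, Lemma \ref{lem:nonlin} gives $\|\mathcal T_\lambda(h)\|_\E\leq C(\eta^{2-2\beta}+\e_0)$. Since $2-2\beta>1$, we can fix $\eta$ and then $\e_0$ such that this is at most $\eta/4$. The argument of $\mathcal L^{-1}$ is bounded in $\F$, and it is holomorphic in $(h,\lambda)$ after evaluation at any $t$ and pairing with $L^{r'}$. Hence $\mathcal T$ is holomorphic. By Cauchy's estimate, $\mathcal T_\lambda$ has Lipschitz constant at most $1/3$ on the closed ball of radius $\eta/4$.

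So there is exactly one fixed point $h_\lambda$ with $\|h_\lambda\|_\E<\eta$. It is holomorphic in $\lambda$, real for real $\lambda$, and
\[
\|h_\lambda\|_\E\leq\tfrac32\|\mathcal T_\lambda(0)\|_\E\leq C\dd_T.
\]
Its restriction to $(0,T']$ is the fixed point for $T'$.

Put $h=h_1$. For $\lambda\in(1-\eta,1]$ we have $\|h(\lambda\,\cdot)\|_\E\leq C\e_0<\eta$ if $\e_0$ is small, and thus $h(\lambda t)=h_\lambda(t)$. Consequently $h:(0,T)\to W^{2,r}$ is analytic, and by Cauchy's estimate
\begin{equation}\label{dt}
\|t\partial_th\|_\E=\|\partial_\lambda h_\lambda|_{\lambda=1}\|_\E\leq C\dd_T .
\end{equation}
Lemma \ref{lem:emb}(i) gives the bound for $V$, and $h(t)\to0$ in $C^1$. Define $u$ by \eqref{layer}. The second term there is continuous for $t>0$, is bounded by $C\dd_T$, and tends to zero in $L^1$ as $t\to0$. The first equation of \eqref{weak} holds by construction, and the second is \eqref{eq}. So $(u,E)$ is a solution with data $(u_0,E_0)$.

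\emph{Step 2.} We show that it is smooth. Take smooth local coordinates $\Theta(\xi,s)$, $\xi\in\R^n$, in which $N=\partial_s$. Then $\Gamma(t)$ is parametrized by $F(t,\xi)=\Theta(\xi,f(t,\xi))$, where $f(t)-f(0)$ is $h(t)$ read in the chart. Let $\gamma=1-n/r$. We claim that for every $l\geq1$ all time derivatives of $f$ are locally bounded in $C^{l,\gamma}$ for $t>0$. For $l=1$ this follows from Step 1.

Assume the claim for $l$. We localize \eqref{layer} by a smooth cutoff and use that solutions of the heat equation are smooth. Near a given point, $U(t,\xi)=u(t,F(t,\xi))$ is then the sum of a smooth function of $(t,F)$ and
\[
\int_0^\infty\!\!\int_{\R^n}K_\tau\big(F(t,\xi)-F(t-\tau,\xi-\xi')\big)\,m(t-\tau,\xi-\xi')\,d\xi'\,d\tau .
\]
Here $m$ is compactly supported, and equals $\partial_tf$ times a smooth function of $(t,\xi,f)$.

Apply $\partial_t^j\partial_\xi^\alpha$ with $|\alpha|\leq l$ to the integrand. Each derivative of $K_\tau$ costs $\tau^{-1/2}$ and comes with a factor which is a derivative of $F(t,\xi)-F(t-\tau,\xi-\xi')$. These factors are $O(\tau+|\xi'|)$, except for at most one, which has spatial order $l$ and is $O(\tau+|\xi'|^\gamma)$. So the differentiated integrand is $O(\tau^{-(d+1-\gamma)/2}e^{-c|\xi'|^2/\tau})$, which is integrable near $\tau=0$. Hence all $\partial_t^jU$ are locally bounded in $C^l$.

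The Gibbs-Thomson law is an elliptic equation $b_2(\xi,f,\nabla f):\nabla^2f+b_0(\xi,f,\nabla f)=U$ with smooth $b_2,b_0$. Schauder estimates bound $f$ in $C^{l+1,\gamma}$. Differentiating the equation in $t$, which is allowed in $L^r_{\rm loc}$, we bound $\partial_t^jf$ in the same space by induction on $j$. This proves the claim, and $f$ is smooth. In each phase $u$ solves the heat equation with smooth Dirichlet data on a smooth boundary, so it is smooth up to the interface. This proves (i).

\emph{Step 3.} Let a solution satisfy \eqref{class}, and decrease $T$ as needed. It has a height function $h(t)\in W^{2,r}$ with $h(t)\to0$ in $C^1$ and $\|h(t)-h(s)\|_\infty\leq C\dH(\Gamma(t),\Gamma(s))$. For small $\e_1$ we get \eqref{hyp} and $[h]\leq C\e_1$. By \eqref{rep}, $h$ solves \eqref{eq} with $\lambda=1$. For $g=h(t)-h(t-\delta)$, Lemma \ref{lem:emb}(iii), \eqref{WS} and \eqref{R} give
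\[
\nn g\nn_{t,\delta}\leq C(\e_0+\e_1)(\delta/t)^\beta+\big(C\eta+o(1)(1+\|\nabla^2h(t-\delta)\|_{L^r})\big)\nn g\nn_{t,\delta}.
\]
We may assume that $\eta$ was fixed with $C\eta\leq\frac14$. The choice $\delta=t$ shows that $\|\nabla^2h(t)\|_{L^r}\leq C_0$. Then the last term can be absorbed for all $\delta$, and $\|h\|_\E\leq C(\e_0+\e_1)<\eta$ for small $\e_0,\e_1$. Hence $h$ is the fixed point from Step 1, and \eqref{rep} determines $u$. \qed

\section{Proof of Theorem \ref{thm:reg}: continuity implies smoothness}\label{sec:reg}

Lemma \ref{lem:half} gives exactly the critical H\"older exponent $\frac12$, which is not enough for \eqref{class}. The main task is to improve it.

\begin{proposition}\label{prop:holder}
For every solution, $t\mapsto\Gamma(t)$ is locally H\"older continuous with exponent $\alpha=\frac12+\frac1{50}$ in the Hausdorff distance.
\end{proposition}

\begin{proof}
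We work on a compact cylinder $Z\subset I\times\R^n$ over which the interface is the graph of $f(t,x)$. By Section \ref{sec:int}, Lemma \ref{lem:half} and interpolation,
\begin{equation}\label{grad}
|f(t,x)-f(s,x)|=o(|t-s|^{1/2}),\qquad|\nabla f(t,x)-\nabla f(s,y)|\leq C\big(|x-y|^{3/4}+|t-s|^{3/14}\big).
\end{equation}
In this proof constants may depend on the solution.

\emph{Step 1.} Let $\varrho$ be the distance to $\partial Z$, and for $\e>0$ put
\[
M_\e=\sup_{t\neq s,\;x}\big(\varrho(t,x)\wedge\varrho(s,x)\big)\frac{f(t,x)-f(s,x)-\e}{|t-s|^\alpha}.
\]
It suffices to bound $M_\e$. Suppose that $M_\e\to\infty$ as $\e\to0$. All symbols $o(\cdot)$ below refer to this limit. The supremum is attained at some $(t_0,s_0,x_0)$, where the weight has a value $\varrho_0$. Set
\[
\delta=|t_0-s_0|,\qquad L=M_\e/\varrho_0\to\infty,\qquad\Omega=L\delta^\alpha,\qquad\sigma=\delta^{7/10},\qquad\kappa=\delta^{1/4}.
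\]
Then $\e+\Omega=f(t_0,x_0)-f(s_0,x_0)\leq C\delta^{1/2}$, and so $\delta^{1/50}\leq C/L=o(\varrho_0)$. Thus $\varrho\geq(1-o(1))\varrho_0$ on the cylinder $\{|t-t_0|\leq2\sigma,\ |x-x_0|\leq\delta^{1/5}\}$. With $\xi_0=\nabla f(t_0,x_0)$, on this cylinder we have
\begin{equation}\label{loc}
f(t,x)-f(s,x)\leq\e+(1+o(1))L|t-s|^\alpha,\qquad|\nabla f-\xi_0|\leq C\delta^{3/20}.
\end{equation}
We also note that
\begin{equation}\label{room}
\delta^{11/20}\log(1/\delta)=o(\Omega).
\end{equation}

\emph{Step 2.} We maximize
\begin{multline*}
\Phi=f(t,x)-f(s,y)-\xi_0\cdot(x-y)-\frac{|x-y|^2}{2\kappa}-L|t-s|^\alpha\\
-\Omega\Big(\frac{|x-x_0|^2}{\delta^{2/5}}+\frac{(t-t_0)^2+(s-s_0)^2}{\delta^2}\Big)
\end{multline*}
over $|t-t_0|,|s-s_0|\leq\delta/4$ and $|x-x_0|,|y-x_0|\leq\delta^{1/5}$. From now on $(t,s,x,y)$ is a maximizer. There $\Phi\geq\Phi(t_0,s_0,x_0,x_0)=\e$. By \eqref{loc},
\[
f(s,x)-f(s,y)-\xi_0\cdot(x-y)\leq\frac{|x-y|^2}{4\kappa}+C\delta^{11/20}.
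\]
Together with the first part of \eqref{loc} and \eqref{room}, this shows that the last bracket in $\Phi$ is $o(1)$ and that $|x-y|^2=o(\kappa\Omega)=o(\delta^{3/4})$. So the maximum is interior, $\delta':=|t-s|=(1+o(1))\delta$, and
\begin{equation}\label{near}
f(t,x)-f(s,x)\geq\e+\Omega-o(\Omega).
\end{equation}
Differentiation in $y$ gives $(x-y)/\kappa=\nabla f(s,y)-\xi_0$, and hence $|x-y|\leq C\delta^{2/5}$. Let $X=(x,f(t,x))$ and $Y=(y,f(s,y))$, so that $|X-Y|\leq C\delta^{2/5}$.

\emph{Step 3.} We use the Gibbs-Thomson law. By Section \ref{sec:int} there is a limiting superjet $(\xi_1,A+2\Omega\delta^{-2/5}I)$ of $f(t,\cdot)$ at $x$ and a limiting subjet $(\xi_2,B)$ of $f(s,\cdot)$ at $y$. Here $A\leq B$, both matrices have norm at most $3/\kappa$, and $|\xi_1-\xi_2|\leq2\Omega\delta^{-1/5}$. By \eqref{GT},
\begin{equation}\label{upper}
\begin{split}
u(t,X)-u(s,Y)&\leq a(\xi_1):(A+2\Omega\delta^{-2/5}I)-a(\xi_2):B\\
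&\leq C\Omega\big(\delta^{-2/5}+\delta^{-9/20}\big)=o(\Omega\delta^{-1/2}).
\end{split}
\end{equation}

\emph{Step 4.} We use the heat equation. The function $K_\sigma*(u-\chi)(\cdot-\sigma)$ has gradient $O(\sigma^{-1/2})$. Its time derivative is $\Delta K_\sigma*u(\cdot-\sigma)=O(\sigma^{-1})$. Lemma \ref{lem:phi} with $\gamma=3/4$ therefore gives
\[
u(t,X)-u(s,Y)=\int_{0+}^\sigma\big(\varphi(z_1)-\varphi(z_2)\big)\frac{d\tau}\tau+O(\delta^{1/20}),\qquad z_1=\frac{d_{t-\tau}(X)}{\sqrt\tau},\quad z_2=\frac{d_{s-\tau}(Y)}{\sqrt\tau}.
\]
By \eqref{loc} we have $d_{t-\tau}(X)=b\,(f(t,x)-f(t-\tau,x))$, where $0<b\leq1$ and $b=b_0+O(\delta^{3/20})$ with $b_0=(1+|\xi_0|^2)^{-1/2}$. The same holds at $(s,Y)$.

Fix $\theta\in(0,\frac18)$. For $\tau\leq\theta\delta$, the maximality of $\Phi$ in $t$ and in $s$ gives $z_1\geq-C\Omega\sqrt\tau/\delta$ and $z_2\leq C\Omega\sqrt\tau/\delta$. So this range contributes at least $-C\sqrt\theta\,\Omega\delta^{-1/2}$ to the integral.

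For $\theta\delta\leq\tau\leq\sigma$ we replace $b$ by $b_0$ and $y$ by $x$. By \eqref{loc}, this changes $z_1$ and $z_2$ by $O(\theta^{-1/2}\delta^{1/20})$. By \eqref{room}, it changes the integral by $o(\Omega\delta^{-1/2})$. The new values of $z_1$ and $z_2$ are $o(1)$ by \eqref{grad}, and $\varphi'(0)>0$. So this part of the integral becomes
\[
\int_{\theta\delta}^\sigma m(\tau)\big(D(0)-D(\tau)\big)\frac{d\tau}{\tau^{3/2}},\qquad D(\tau)=f(t-\tau,x)-f(s-\tau,x),
\]
where $m=b_0\varphi'(0)+o(1)$ uniformly. By \eqref{loc} and \eqref{near} we have $D(0)-D(\tau)\geq-o(\Omega)$. Moreover, $D(\tau)+D(\tau+\delta')$ telescopes to an increment of $f(\cdot,x)$ over a time $2\delta'$. Hence
\[
2D(0)-D(\tau)-D(\tau+\delta')\geq(2-2^\alpha-o(1))\,\Omega,\qquad\delta'\leq\tau\leq2\delta'.
\]
Thus the negative part of the integrand contributes $o(\Omega\delta^{-1/2})$. The positive part on $[\delta',3\delta']$ contributes at least $c\,\Omega\delta^{-1/2}$, with $c>0$ independent of $\theta$. Altogether,
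\[
u(t,X)-u(s,Y)\geq\big(c-C\sqrt\theta-o(1)\big)\Omega\delta^{-1/2}.
\]
For small $\theta$ this contradicts \eqref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reg}]
Take $\beta=\frac1{50}$ and $q=r=13n$, so that \eqref{exp} holds. Let $t_1$ range over a compact subinterval of $I$, and regard $(u(t_1),E(t_1))$ as data. Since $u$ is continuous and bounded, the curvatures are bounded and $\dd_T\leq C\sup_{t\leq T}\|\mathcal O(t)\|_\infty\to0$ uniformly in $t_1$. Theorem \ref{thm:defect}(i) gives smooth solutions on $(t_1,t_1+T)$, with $T$ independent of $t_1$.

By Proposition \ref{prop:holder} and $\delta^\alpha=t^\beta\delta^{1/2}(\delta/t)^\beta$, the given solution satisfies \eqref{class} shortly after $t_1$. By Theorem \ref{thm:defect}(ii), it agrees with the smooth one for a short time. In particular, any solution is determined shortly after an interior time by its value at that time. The set of times where two solutions agree is closed, so the second assertion follows. It implies that the given solution equals the smooth one on all of $I\cap(t_1,t_1+T)$. These intervals cover $I$.
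\end{proof}

\section{Proof of Theorem \ref{thm:main}: well-posedness in the critical spaces}\label{sec:main}

If $\X=BUC$, we take $q=r=d$. If $\X$ is a Besov space, we choose $r\in[q,2q)$ with $r>n$, which is possible since $q>n/2$. In this case we construct the solution in the global norms. They dominate the local ones, so both give the same fixed point. We fix $\beta$ as in \eqref{exp}. The estimates in Steps 1 and 2 are uniform over relatively compact families of compatible data.

\emph{Step 1.} We show that $H_0\in L^r(\Gamma_0)$ and $\dd_T\to0$ as $T\to0$. For $\X=BUC$ this is clear. In the Besov case let $u_0=\sum_{j\geq0}u_j$ be a Littlewood-Paley decomposition. Since $p<\infty$, we have $c_j=2^{j(d+1)/(2q)}\|u_j\|_{L^q}\to0$. For $m\in\{q,r\}$ put
\[
\sigma_m=\frac nm-\frac n{2q}\in(0,1).
\]
The trace inequality and Bernstein's inequality give
\[
\|u_j\|_{L^m(\Gamma_0)}\leq C_02^{j/m}\|u_j\|_{L^m(\R^d)}\leq C_02^{-j\sigma_m}c_j .
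\]
In particular $\|H_0\|_{L^r}\leq C_0\|u_0\|_\X$. The same estimate for $u_j(\cdot+y)-u_j$ yields
\[
\|u_0(\cdot+y)-u_0\|_{L^m(\Gamma_0)}\leq C_0\sum_j(1\wedge2^j|y|)\,2^{-j\sigma_m}c_j .
\]
The right-hand side is bounded, and it is $o(|y|^{\sigma_m})$ as $y\to0$. By compatibility and Minkowski's inequality, $\|\mathcal O(t)\|_{L^m}=o(t^{\sigma_m/2})$. Since $\sigma_q/2=n/(4q)$, this means that $\|\mathcal O(t)\|_t\to0$.

\emph{Step 2.} Theorem \ref{thm:defect} now gives a smooth solution with $t^{1/2}\|V(t)\|_\infty\leq c(t)$, where $c$ is nondecreasing and $c(0+)=0$. We show that $u\in C([0,T);\X)$. Let $(m,b)=(\infty,\frac12)$ if $\X=BUC$, and $(m,b)=(q,\frac12+\frac n{4q})$ otherwise. Note that $b<1$. For a function $c$ as before and $\tau\leq1$ we have
\begin{equation}\label{persist}
\|V(s)\|_{L^m(\Gamma(s))}\leq c(s)s^{b-1},\qquad\|K_\tau*(V\,dS)\|_\X\leq C_0\tau^{-b}\|V\|_{L^m}.
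\end{equation}
The first bound is contained in \eqref{dt}. For the second, Schur's test gives $\|\nabla^lK_\tau*(V\,dS)\|_{L^m}\leq C_0\tau^{-(l+1-1/m)/2}\|V\|_{L^m}$, and in the Besov case we interpolate in $l$.

The integral $\int_0^t(t-s)^{-b}s^{b-1}ds$ is finite and independent of $t$. So the last term in \eqref{layer} is continuous with values in $\X$ and has norm at most $C_0c(t)$. The heat semigroup is strongly continuous on $\X$, and hence $u\in C([0,T);\X)$. By Theorem \ref{thm:reg}, the solution has a unique maximal extension, which is smooth. Then \eqref{layer} shows that $u\in C([0,T_*);\X)$.

\emph{Step 3.} We prove uniqueness. Let $(u,E)$ be any solution with the given data and $u\in C([0,T_1);\X)$. The pairs $(u(t_1),E(t_1))$ with $0\leq t_1\leq T_1/2$ form a compact family of compatible data. By Step 2 they give rise to solutions on $(t_1,t_1+T)$ whose velocities are bounded by $c(t-t_1)(t-t_1)^{-1/2}$. Here $T$ and $c$ do not depend on $t_1$.

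For $t_1>0$ the solution $(u,E)$ is smooth near $t_1$, so it satisfies \eqref{class} there. By Theorems \ref{thm:defect}(ii) and \ref{thm:reg} it coincides with the restarted solution. Letting $t_1\to0$, we get $t^{1/2}\|V(t)\|_\infty\leq c(t)$ for small $t$. Hence \eqref{class} also holds at time zero. By the same two theorems, $(u,E)$ is the solution from Step 2.

\emph{Step 4.} We prove continuous dependence. The data $(u_0^k,E_0^k)$ form a relatively compact family, so the solutions exist on a common interval $[0,T]$ and satisfy \eqref{persist} uniformly. For large $k$, their interfaces are graphs in the coordinates $\Theta$ associated with $\Gamma_0$. These graphs are bounded in $W^{2,r}$ and uniformly $\frac12$-H\"older in time. So any subsequence has a further subsequence along which $E^k(t)$ converges uniformly in $t$.

Consider the potentials $\int_0^tK_{t-s}*\partial_s\chi^k(s)\,ds$ from \eqref{layer}. By \eqref{persist}, the range $s\notin[\e,t-\e^2]$ contributes at most $C_0(c(\e)+\e^{1-b})$ in $\X$. In the remaining range we integrate by parts and use that $\chi^k$ converges in $C([0,T];L^1)$. It follows that the potentials converge in $C([0,T];\X)$, and in the same way in $C([0,T];BUC)$. The limit of $(u^k,E^k)$ is therefore a solution with data $(u_0,E_0)$ and temperature in $C([0,T];\X)$. By Step 3 it equals $(u,E)$, so the whole sequence converges. \qed

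\begin{remark}
The uniformity in Step 2 also shows that if $T_*<\infty$, then there is no sequence $t_k\uparrow T_*$ along which $u(t_k)$ converges in $\X$ and $E(t_k)$ converges to an admissible set.
\end{remark}

\section{Proof of Theorem \ref{thm:ill}: ill-posedness in the supercritical spaces}\label{sec:ill}

Let $E_0$ be a smooth bounded open set which agrees with $\{x_d<0\}$ in $B(0,1)$, and let $\bar u\in C_c^\infty(\R^d)$ equal $-H_0$ on $\Gamma_0$. Take $0\leq\zeta\in C_c^\infty(\{x_d>0\})$ with $\zeta=1$ on $\{|x'|\leq2,\ 1\leq x_d\leq2\}$. We set
\[
v(x)=\sum_{k\geq k_0}k^{10}\,\zeta(2^{k/2}x',2^kx_d),
\]
where $k_0$ is so large that all terms are supported in $B(0,\frac12)$. For $s>0$ the $k$-th term has $B^s_{q,1}$-norm at most $Ck^{10}2^{k(s-(d+1)/(2q))}$, and it vanishes near $\Gamma_0$. So $v$ lies in the asserted spaces and has trace zero. Moreover $v\geq0$, and
\begin{equation}\label{v}
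v(x)\geq\big(\log(1/x_d)\big)^{10}\qquad\text{if }|x'|^2\leq x_d\text{ and }x_d>0\text{ is small}.
\end{equation}

Let $(u,E)$ be a solution with data $(\bar u-cv,E_0)$ and uniformly $C^{1,\gamma}$ interfaces. We show that for small $t_0$,
\begin{equation}\label{jump}
\dH(\Gamma(t_0),\Gamma_0)\geq\tfrac12\exp\big(-(\log(1/t_0))^{1/4}\big).
\end{equation}
This is not $O(t_0^\gamma)$, and so it proves the theorem. Symbols $o(\cdot)$ refer to $t_0\to0$, and Lemma \ref{lem:phi} is used with $\sigma=t$.

\emph{Step 1.} We claim that $D=\{d_0\leq-\sqrt{t_0}\}$ is contained in $E(t)$ for $t\leq t_0$. Otherwise there is a first time $t\in(0,t_0]$ at which $\Gamma(t)$ meets $D$, say at $X$. As $D$ touches $\Gamma(t)$ from inside, \eqref{GT} gives
\[
u(t,X)\geq-H_{\partial D}(X)=\bar u(X)+o(1).
\]
On the other hand, $d_s(X)<0$ for $s<t$, so the integral in Lemma \ref{lem:phi} is nonpositive. Further, $K_t*u_0(X)\leq\bar u(X)+o(1)$. Since $X$ lies at depth at least $\sqrt t$ in the smooth set $E_0$, we have $K_t*\mathbf 1_{E_0}(X)\geq\frac12+c_1$ for a fixed $c_1>0$. Hence $u(t,X)\leq\bar u(X)-c_1+o(1)$, a contradiction.

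In particular, over $|x'|\leq\frac12$ the interface is the graph of a function $f(t,x')>-\sqrt{t_0}$.

\emph{Step 2.} Let $\Lambda=(\log(1/t_0))^2$ and $\theta=\frac12e^{-n}$. Let $\lambda(t)=\sqrt{t_0}$ on $[0,t_0/2]$, and let $\lambda$ increase linearly on $[t_0/2,t_0]$ to $\lambda(t_0)=\exp(-\Lambda^{1/8})$. We consider the barrier
\[
\psi(t,x')=\lambda(t)\big(e^{-y}-\theta\big)-2\sqrt{t_0},\qquad y=\Lambda|x'|^2/\lambda(t).
\]
It satisfies
\[
|\partial_t\psi|\leq2/t_0,\qquad|\nabla\psi|\leq C\sqrt{\lambda\Lambda}=o(1),\qquad|\nabla^2\psi|\leq C\Lambda,\qquad\Delta\psi=\Lambda(4y-2n)e^{-y}.
\]
We claim that $f>\psi$ for $t\leq t_0$. Evaluated at $(t_0,0)$, this gives \eqref{jump}.

Suppose that there is a first contact at $(t,x')$, and put $X=(x',f(t,x'))$. By Step 1 we have $\psi(t,x')>-\sqrt{t_0}$. Hence $t>t_0/2$ and $e^{-y}>\theta$, and in particular $x'$ is an interior point. Since $f\geq\psi$ at earlier times, $d_{t-\tau}(X)\leq2\tau/t_0$. The integral in Lemma \ref{lem:phi} is thus at most
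\[
\int_0^t\Big(1\wedge\frac{2\sqrt\tau}{t_0}\Big)\frac{d\tau}\tau\leq C\Lambda^{1/2}.
\]
As $\psi$ touches $f$ from below, \eqref{GT} and Lemma \ref{lem:phi} give
\begin{equation}\label{contact}
\Lambda(4y-2n)e^{-y}+o(\Lambda)\leq u(t,X)\leq C\Lambda^{1/2}-c\,K_t*v(X).
\end{equation}

If $y\geq n$, then the left-hand side is at least $2n\theta\Lambda+o(\Lambda)$, which contradicts $v\geq0$.

If $y<n$, then $\theta\lambda-2\sqrt{t_0}\leq X_d\leq\lambda-2\sqrt{t_0}$ and $|x'|^2\leq n\lambda/\Lambda$. Recall that $\lambda\geq\sqrt{t_0}$. Every point $Y$ in the ball of radius $\sqrt{t_0}$ around $X+4\sqrt{t_0}\,e_d$ therefore satisfies $|Y'|^2\leq\theta\lambda\leq Y_d\leq4\lambda$. By \eqref{v} and $t\in[t_0/2,t_0]$,
\[
K_t*v(X)\geq c_2\big(\log(1/(4\lambda))\big)^{10}\geq c_3\Lambda^{5/4}
\]
with $c_2,c_3>0$. But the left-hand side of \eqref{contact} is at least $-C\Lambda$. For small $t_0$ this is again a contradiction. \qed

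\begin{thebibliography}{99}
\bibitem{Lu} S.~Luckhaus. Solutions for the two-phase Stefan problem with the Gibbs-Thomson law for the melting temperature. \emph{European J. Appl. Math.} 1 (1990), 101--111.
\end{thebibliography}

\end{document}
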